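\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Bridge spectra of twisted torus knots by counting colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Bowman, Taylor, and Zupan proved that the bridge spectrum of a
  hyperbolic, tunnel number one twisted torus knot can have two
  arbitrarily large gaps. We give a short proof of their theorem in
  which both lower bounds on bridge number come from a dimension count,
  applied to two explicit finite representations of the knot group. The
  proof uses no thin position or intersection graphs, and it relaxes the
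  condition on the number $s$ of full twists from $|s|>18p$ to
  $|s|\geq 3$.
\end{abstract}

\section{Introduction}

A knot $K\subset S^3$ can be put in bridge position with respect to a
Heegaard surface of any genus $g$. The least number of bridges needed is
Doll's invariant $b_g(K)$~\cite{Doll}, and the sequence
\[ (b_0(K),b_1(K),b_2(K),\dots) \]
is the \emph{bridge spectrum} of $K$. A drop of more than one between
consecutive terms is called a \emph{gap}. Zupan~\cite{Zupan} found
iterated torus knots with many large gaps, and he and Rieck asked whether
a hyperbolic knot can have more than one. Bowman, Taylor, and Zupan
settled this by proving the following theorem for
$|s|>18p$~\cite[Theorem 1.1]{BTZ}. Our purpose is to give an elementary
proof, which also covers smaller $s$.

\begin{theorem}\label{thm:main}
  For every $C>0$ there are integers $1<r<p<q$ with the following
  property. For all $s$ with $|s|\geq 3$, the twisted torus knot
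  $K=T(p,q,r,s)$ is hyperbolic, has tunnel number one, and satisfies
  \[ b_0(K)=p \qquad\text{and}\qquad C\leq b_1(K)\leq \tfrac12 p. \]
\end{theorem}

A tunnel number one knot lies on a genus two Heegaard surface, so it has
$b_2\leq 1$. As in~\cite{BTZ}, the two gaps follow at once.

\begin{corollary}
  There are hyperbolic knots for which $b_0-b_1$ and $b_1-b_2$ are both
  as large as one likes.
\end{corollary}

The difficulty in Theorem~\ref{thm:main} lies in the lower bounds.
Morimoto, Sakuma, and Yokota~\cite{MSY} used quantum invariants to find
twisted torus knots with $b_1>1$. Johnson and Thompson~\cite{JT} used the
curve complex to show that $b_1$ is unbounded among tunnel number one
knots. In~\cite{BTZ}, the value of $b_0$ is obtained from the thin
position theorem of Hayashi and Shimokawa~\cite{HS} and a count of
intersection arcs, and the bound on $b_1$ from the theorem of Baker,
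Gordon, and Luecke on twisting along an annulus~\cite{BGL}. Those methods
apply to more triples $(p,q,r)$ than ours do, and they give further
results on Berge and Dean knots which we do not reprove.

We use only one consequence of bridge position: the knot group is
generated by $b_g(K)$ meridians and $g$ other elements. For $g=0$ this
is a familiar source of bounds. It has been combined with colorings
(see~\cite{Przytycki,CESY}) and with representations sending meridians to
reflections or pseudo-reflections (see Rost and Zieschang~\cite{RZ},
Cornwell~\cite{Cornwell}, and Baader, Blair, and Kjuchukova~\cite{BBK}).
Lemma~\ref{lem:count} below is a variant of these arguments. The new
ingredient is the choice of representations. They make the meridians of
the $r$ twisted strands commute, so that they exist for every $s$, and one
of them acquires many colorings modulo any prime dividing $s-1$.

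The remaining steps follow known ideas. The upper bound on $b_1$ appears
in~\cite{BTZ}, and the unknotting tunnel is a case of Dean's primitivity
criterion~\cite{Dean}; we include direct proofs of both. Hyperbolicity is
deduced by an argument of Moriah and Sedgwick~\cite{MoriahSedgwick}, which
is applied to Berge knots in~\cite{BTZ}.

Section~\ref{sec:prelim} contains the definitions and the dimension
count. Genus zero bridge numbers are computed in Section~\ref{sec:zero}.
Section~\ref{sec:construction} specifies the knots and the representation
used for genus one, and Section~\ref{sec:main} bounds $b_1$ and completes
the proof.

\section{Preliminaries}\label{sec:prelim}

Disjoint proper arcs in a handlebody are \emph{trivial} if they are
parallel into the boundary along disjoint disks, called \emph{bridge
disks}. We write $b_g(K)$ for the least $b\geq1$ such that some genus $g$
Heegaard surface of $S^3$ cuts $K$ into $b$ trivial arcs on each side. An
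\emph{unknotting tunnel} is an arc $\tau$ with its ends on $K$ such that
the exterior of $K\cup\tau$ is a handlebody. A nontrivial knot with such
an arc has \emph{tunnel number one}. Torus knots, including the unknot,
have $b_1=1$.

We quote two classical theorems. They are needed only for hyperbolicity.

\begin{theorem}[Thurston~\cite{Thurston}]\label{thm:thurston}
  If a knot in $S^3$ is not a torus knot and its exterior contains no
  essential torus, then it is hyperbolic.
\end{theorem}

\begin{theorem}[Morimoto and Sakuma~\cite{MS}]\label{thm:ms}
  If a knot $K\subset S^3$ has tunnel number one and its exterior
  contains an essential torus, then $b_1(K)=1$.
\end{theorem}

Let $\pi$ be the group of a knot $K$, and let $\rho\colon\pi\to GL(V)$ be
a finite dimensional representation over a field. A \emph{coloring} is an
action of $\pi$ on $V$ by affine maps, with linear part $\rho$, in which
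each meridian has a fixed point. Note that $u\mapsto xu+c$ has a fixed
point exactly when $c\in(1-x)V$. Colorings form a vector space $Z(\rho)$
under addition of translation parts. A coloring is \emph{trivial} if all
of $\pi$ fixes a common point $u$, that is, if each $y\in\pi$ has
translation part $(1-\rho(y))u$. The trivial colorings form a subspace of
dimension $\dim V-\dim V^\pi$, where $V^\pi$ is the space of
$\rho$-invariant vectors.

\begin{lemma}\label{lem:count}
  If $1-\rho(m)$ has rank $k$ for a meridian $m$, then for every $g$,
  \[ \dim Z(\rho)\leq g\dim V+k\,b_g(K). \]
\end{lemma}
\begin{proof}
  Put $b=b_g(K)$. The exterior of $b$ trivial arcs in a genus $g$
  handlebody has fundamental group generated by $b$ meridians and $g$
  further elements. The exterior of $K$ is obtained from it by attaching
  $2$-handles and a $3$-handle, so these elements generate $\pi$. A
  coloring is determined by the translation parts of the generators.
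  Each of the $b$ meridians has its translation part in a fixed subspace
  of dimension $k$, and each of the other $g$ has it in $V$.
\end{proof}

\section{Genus zero bridge numbers}\label{sec:zero}

We first fix a model for twisted torus knots. Let $1<r<p<q$ with
$\gcd(p,q)=1$. Let $T$ be a Heegaard torus with collar $T\times[-1,1]$,
and let $K_0\subset T$ be a linear $(p,q)$ curve. It meets a meridian
circle $\mu$ of $T$ in $p$ equally spaced points. Choose an arc
$\alpha\subset\mu$ containing $r$ of these points, with each endpoint
midway between two neighboring points, and put $D=\alpha\times[-1,1]$.
The knot $T(p,q,r,s)$ results from giving $s$ full twists to the strands
of $K_0$ passing through $D$. It is the closure of the $p$-braid
\[ (\sigma_1\cdots\sigma_{p-1})^q(\sigma_1\cdots\sigma_{r-1})^{rs}. \]

\begin{lemma}\label{lem:presentation}
  The group of $T(p,q,r,s)$ is generated by meridians $y_j$,
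  $j\in\Z/p$. With $h=y_1y_2\cdots y_q$ and $\lambda=y_1y_2\cdots y_r$, a
  set of defining relations is
  \begin{equation}\label{eq:rel}
    h\,y_{j+q}\,h^{-1}=
    \begin{cases}
      \lambda^{-s}y_j\lambda^{s}, & 1\leq j\leq r,\\
      y_j, & r<j\leq p.
    \end{cases}
  \end{equation}
\end{lemma}
\begin{proof}
  In Artin's action on the free group on $y_1,\dots,y_p$, the generator
  $\sigma_i$ sends $y_i\mapsto y_iy_{i+1}y_i^{-1}$ and
  $y_{i+1}\mapsto y_i$. Thus $\delta=\sigma_1\cdots\sigma_{p-1}$ sends
  $y_j\mapsto y_1y_{j+1}y_1^{-1}$ for all $j\in\Z/p$, and by induction
  \[ \delta^n(y_j)=(y_1\cdots y_n)\,y_{j+n}\,(y_1\cdots y_n)^{-1}. \]
  The same formula on $r$ strands shows that
  $\theta=(\sigma_1\cdots\sigma_{r-1})^r$ sends
  $y_j\mapsto\lambda y_j\lambda^{-1}$ for $1\leq j\leq r$ and fixes the
  other generators. The group of the closed braid is obtained by imposing
  $\delta^q\theta^s(y)=y$ for all $y$~\cite[Theorem 2.2]{Birman}.
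  Equivalently, we impose $\delta^q(y_j)=\theta^{-s}(y_j)$ for all $j$.
\end{proof}

Both of our representations come from the next observation.

\begin{lemma}\label{lem:rep}
  Let $a,x\in GL(V)$ satisfy $a^p=(ax)^q=1$, and put $x_j=a^jxa^{-j}$. If
  $x_1,\dots,x_r$ commute, then for every $s$ the assignment
  $y_j\mapsto x_j$ defines a representation of the group of
  $T(p,q,r,s)$. It sends $h$ to $a^{-q}$.
\end{lemma}
\begin{proof}
  We have $x_1\cdots x_q=(ax)^qa^{-q}=a^{-q}$, so both sides
  of~\eqref{eq:rel} are sent to $x_j$.
\end{proof}

\begin{prop}\label{prop:zero}
  Suppose that $p$ is odd, $2r<p$, and $2r(p-r)$ divides $q$. Then
  $b_0(T(p,q,r,s))=p$ for every $s$.
\end{prop}
\begin{proof}
  A closed $p$-braid has $b_0\leq p$. For the other inequality, let
  $V=\Q^p$ have basis $e_j$, $j\in\Z/p$, and let $ae_j=e_{j+1}$. Let $x$
  be the reflection which exchanges $e_0$ with $-e_r$ and fixes the other
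  basis vectors. Then $ax$ acts by
  \[ e_1\mapsto\cdots\mapsto e_r\mapsto-e_1,\qquad
     e_{r+1}\mapsto\cdots\mapsto e_p\mapsto-e_{r+1}, \]
  so $(ax)^q=1$. The reflection $x_j$ moves only the coordinates $j$ and
  $j+r$. These pairs are disjoint for $1\leq j\leq r$, so
  Lemma~\ref{lem:rep} applies. An invariant vector $\sum u_je_j$ has
  $u_{j+r}=-u_j$ for all $j$, and it is zero because $p$ is odd. The
  trivial colorings therefore form a space of dimension $p$, and
  Lemma~\ref{lem:count} with $g=0$ and $k=1$ gives $b_0\geq p$.
\end{proof}

\section{Construction of the knots and their colorings}\label{sec:construction}

Fix an integer $d\geq 8$ with $d\equiv2\pmod 6$, and set
\[ r=2d-1,\qquad p=3r+d=7d-3. \]
Then $p$ is prime to $2$, $d$, and $r$. Hence it is prime to
\[ N=2r(p-r)\cdot d(p+d)(p-2d), \]
and we may fix $q>p$ with
\[ q\equiv r\pmod p,\qquad q\equiv0\pmod N. \]
In particular $\gcd(p,q)=1$, and Proposition~\ref{prop:zero} applies to
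$(p,q,r)$.

Let $L=\Z^{2p}$ have orthonormal basis $e_j,f_j$, $j\in\Z/p$. From now on
$a$ and $x$ denote the following permutations of this basis:
\[ ae_j=e_{j+1},\qquad af_j=f_{j+1},\qquad
   x=(e_0\;f_0)(e_d\;e_{2d})(e_{3d}\;f_d). \]
Put $x_j=a^jxa^{-j}$ as before, and define
\[ v_j=a^j(e_d-e_{2d}+e_{3d}-f_d),\qquad w_j=a^j(e_d+e_{3d}). \]

\begin{lemma}\label{lem:perm}
  These elements have the following properties.
  \begin{enumerate}
  \item $a^p=(ax)^q=1$.
  \item If $0<j-i<r$ and $j-i\neq d$, then $x_i$ and $x_j$ have disjoint
    supports.
  \item The involutions $x_i$ and $x_{i+d}$ commute, and the vectors
    negated by both are the multiples of $v_i$. Moreover
    $v_i=(1-x_i)w_i=(1-x_{i+d})w_i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The cycles of $ax$ are
  \begin{gather*}
    (e_{d+1},\dots,e_{2d}),\qquad
    (f_1,\dots,f_d,e_{3d+1},\dots,e_p),\\
    (e_1,\dots,e_d,e_{2d+1},\dots,e_{3d},f_{d+1},\dots,f_p).
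  \end{gather*}
  Their lengths $d$, $p-2d$, and $p+d$ divide $q$.

  (2) The supports can meet only if $j-i\equiv0,\pm d,\pm2d$, or
  $\pm3d\pmod p$. But $r<2d$ and $r<p-3d$.

  (3) We may take $i=0$. The supports of $x_0$ and
  $x_d=(e_d\;f_d)(e_{2d}\;e_{3d})(e_{4d}\;f_{2d})$ meet in
  $\{e_d,e_{2d},e_{3d},f_d\}$. On this set they act as two different
  double transpositions, which commute and negate together only the
  multiples of $v_0$. The last formula is immediate.
\end{proof}

By Lemmas~\ref{lem:rep} and~\ref{lem:perm}, the assignment
$y_j\mapsto x_j$ is a representation of the group of $T(p,q,r,s)$ on $L$
for every $s$. To color it, consider tuples $c=(c_j)_{j\in\Z/p}$ with
$c_j\in(1-x_j)L$. Each tuple determines affine maps
\[ X_j(u)=x_ju+c_j, \]
and we must find tuples for which the $X_j$ satisfy~\eqref{eq:rel}.

Let $\gamma_i$ be the tuple whose entries in positions $i$ and $i+d$ both
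equal $v_i$ and whose other entries are zero. Define linear functions
\[ \phi_i(c)=w_i\cdot(c_i-c_{i+d}). \]
Since $w_0\cdot v_d=w_0\cdot v_{-d}=-1$, we have
\begin{equation}\label{eq:pairing}
  \phi_i(\gamma_{i+d})=1,\qquad \phi_i(\gamma_{i-d})=-1,\qquad
  \phi_i(\gamma_n)=0\ \text{ for all other } n\in\Z/p.
\end{equation}
The $x_j$ are symmetric matrices, so Lemma~\ref{lem:perm}(3) gives
\begin{equation}\label{eq:adjoint}
  w_i\cdot(1-x_i)u=v_i\cdot u=w_i\cdot(1-x_{i+d})u
  \qquad\text{for all } u.
\end{equation}

The next two lemmas compute the effect of the words $\lambda$ and $h$
in~\eqref{eq:rel}.

\begin{lemma}\label{lem:twist}
  Let $\Lambda=X_1\cdots X_r$. Replacing $X_j$ by
  $\Lambda^{-s}X_j\Lambda^s$ for $1\leq j\leq r$, and leaving the other
  $X_j$ alone, changes $c$ to
  \[ c-s\sum_{i=1}^{d-1}\phi_i(c)\,\gamma_i. \]
\end{lemma}
\begin{proof}
  Work in $L\otimes\Q$. The pairs $\{x_i,x_{i+d}\}$ for $1\leq i\leq d-1$,
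  together with $\{x_d\}$, partition $\{x_1,\dots,x_r\}$ into sets with
  disjoint supports. By Lemma~\ref{lem:perm}, there is an orthogonal
  basis of common eigenvectors containing $v_1,\dots,v_{d-1}$, in which
  $v_i$ is negated by $x_i$ and $x_{i+d}$ only, and every other basis
  vector is negated by at most one of $x_1,\dots,x_r$. Since
  $x_jc_j=-c_j$, the map $X_j$ acts on each coordinate separately: by a
  reflection $t\mapsto-t+\text{const}$ if $x_j$ negates that coordinate,
  and by the identity otherwise.

  On a coordinate moved by at most one $X_j$, conjugation by $\Lambda$
  changes nothing. On the $v_i$ coordinate, write $X_i(t)=-t+\xi$ and
  $X_{i+d}(t)=-t+\eta$. There $\Lambda$ is translation by $\xi-\eta$, so
  the conjugation subtracts $2s(\xi-\eta)$ from both $\xi$ and $\eta$.
  Finally, $v_i\cdot v_i=4$, and~\eqref{eq:adjoint} applied to $u=c_i$
  and $u=c_{i+d}$ gives
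  \[ 2(\xi-\eta)=\tfrac12\,v_i\cdot(c_i-c_{i+d})=\phi_i(c). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:product}
  Let $\bar v_i=v_i$ if $i$ is congruent modulo $p$ to one of
  $1-d,\dots,0$, and let $\bar v_i=0$ otherwise. For $c=\gamma_i$, the
  translation part of $X_1\cdots X_q$ is $\bar v_i-\bar v_{i-r}$.
\end{lemma}
\begin{proof}
  The translation part is $\sum_{j=1}^qP_{j-1}c_j$, where
  $P_j=x_1\cdots x_j$. Its nonzero terms occur at positions $n$ and $n+d$
  for integers $n\equiv i\pmod p$. The vector $v_n$ is negated by $x_n$,
  and it is fixed by $x_{n+1},\dots,x_{n+d-1}$ by
  Lemma~\ref{lem:perm}(2). So if both positions lie in $[1,q]$, their
  terms cancel. If only $n+d$ does, then $1-d\leq n\leq0$ and the term is
  $v_n$. If only $n$ does, then $1-d\leq n-q\leq0$ and the term is
  \[ P_{n-1}v_n=-P_qv_n=-a^{-q}v_n=-v_{n-q}. \]
  Since $n-q\equiv i-r\pmod p$, the formula follows.
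\end{proof}

\section{Genus one bridge numbers and proof of the main theorem}\label{sec:main}

Let $K=T(p,q,r,s)$, with $d$, $p$, $q$, and $r$ as in
Section~\ref{sec:construction}. We begin with the lower bound.

\begin{prop}\label{prop:lower}
  If $|s|\geq3$, then $b_1(K)\geq(d-3)/3$.
\end{prop}
\begin{proof}
  Choose a prime $\ell$ dividing $s-1$, and let $\rho$ be the
  representation $y_j\mapsto x_j$ on $V=L/\ell L$. For $2\leq i\leq d-1$
  put
  \[ c^{(i)}=\gamma_{i+r}+\gamma_{i+2r}+\dots+\gamma_{i+7r}. \]
  We claim that $c^{(i)}$ reduces modulo $\ell$ to a coloring.

  The residues modulo $p$ of the seven indices are, in increasing order,
  \begin{gather*}
    i-1,\quad i+d-1,\quad i+2d-1,\quad i+3d-2,\\
    i+4d-2,\quad i+5d-3,\quad i+6d-3.
  \end{gather*}
  As $j$ runs from $1$ to $d-1$, the residue of $j+d$ runs through
  $[d+1,2d-1]$, and that of $j-d$ runs through $[6d-2,7d-4]$. The first
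  interval contains only $i+d-1$ from our list, and the second contains
  only $i+6d-3\equiv i-d$. By~\eqref{eq:pairing}, for $1\leq j\leq d-1$,
  \begin{equation}\label{eq:values}
    \phi_j(c^{(i)})=
    \begin{cases}
      1, & j=i-1,\\
      -1, & j=i,\\
      0, & \text{otherwise.}
    \end{cases}
  \end{equation}
  By Lemma~\ref{lem:twist}, the right sides of the
  relations~\eqref{eq:rel} have translation parts
  \[ c^{(i)}+s(\gamma_i-\gamma_{i-1}). \]

  Now consider the left sides. Since $7r\equiv-1\pmod p$, the translation
  part of $X_1\cdots X_q$ telescopes, by Lemma~\ref{lem:product}, to
  $\bar v_{i-1}-\bar v_i=0$. So $h$ acts as the linear map
  $a^{-q}=a^{-r}$, and $hy_{j+q}h^{-1}$ has translation part
  $a^{-r}c^{(i)}_{j+r}$. This shift takes each $\gamma_n$ to
  $\gamma_{n-r}$. Hence the left sides have translation parts
  \[ \gamma_i+\gamma_{i+r}+\dots+\gamma_{i+6r}
     =c^{(i)}+(\gamma_i-\gamma_{i-1}). \]
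  The two sides agree modulo $\ell$, which proves the claim.

  By~\eqref{eq:adjoint}, every $\phi_j$ vanishes on trivial colorings.
  The matrix~\eqref{eq:values} has rank $d-2$ over $\F_\ell$, so the
  $c^{(i)}$ are linearly independent modulo the trivial colorings. An
  invariant vector is fixed by $\rho(h)=a^{-q}$, hence by $a$, and so by
  $x$. All its coordinates are therefore equal, and the trivial colorings
  have dimension $2p-1$. Since $1-x$ has rank $3$, Lemma~\ref{lem:count}
  gives
  \[ (2p-1)+(d-2)\leq\dim Z(\rho)\leq 2p+3\,b_1(K). \qedhere \]
\end{proof}

The upper bound and the tunnel can both be seen in the model of
Section~\ref{sec:zero}.

\begin{lemma}\label{lem:upper}
  For every $s$ we have $b_1(K)\leq r$.
\end{lemma}
\begin{proof}
  Let $R\subset T$ be a thin rectangle about $\alpha$, and perform the
  twisting inside the ball $B=R\times[-1,1]$. Let $W$ be the solid torus
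  bounded by $T\times\{-1\}$ which misses $T$. Then $W\cup B$ is an
  unknotted solid torus. The $r$ arcs of $K\cap B$ form a braid, so they
  are trivial in $B$. Their bridge disks can be moved off the disk
  $B\cap W$, so they are trivial in $W\cup B$. The rest of $K$ consists
  of $r$ disjoint arcs $\kappa\subset T$, and the disks
  $\kappa\times[-1,0]$ are bridge disks for them in the complementary
  solid torus.
\end{proof}

\begin{lemma}\label{lem:tunnel}
  For every $s$ the knot $K$ has an unknotting tunnel.
\end{lemma}
\begin{proof}
  Following the lines on $T$ parallel to $K_0$ until they first return to
  $\mu$ rotates $\mu$ by $q/p$ of a turn. The endpoints of $\alpha$ are
  $r/p$ of a turn apart, and $q\equiv r\pmod p$. So they are joined by an
  arc $\epsilon\subset T\setminus K_0$ whose interior misses $\mu$.
  Removing a thin open neighborhood of $\epsilon$ from $T$ leaves a
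  once-punctured torus $S\supset K_0$, in which $\alpha\cap S$ is a
  proper arc.

  Let $H=S\times[-1,1]$. The exterior of $H$ consists of two solid tori
  joined by a $1$-handle, so it is a handlebody. The disk $D\cap H$ is
  properly embedded in $H$ and contains $D\cap K_0$. Therefore
  $K=\psi(K_0)$, where $\psi$ is the homeomorphism of $H$ which makes $s$
  full twists along this disk. As $K_0$ does not separate $S$, there is
  an arc $\tau$ such that $K_0\cup\tau$ is a spine of $S$, and hence of
  $H$. Then $K\cup\psi(\tau)$ is also a spine of $H$, so $\psi(\tau)$ is
  an unknotting tunnel for $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $d\equiv2\pmod6$ with $d\geq\max\{8,3C+3\}$, and choose $p$, $q$,
  and $r$ as in Section~\ref{sec:construction}. Let $|s|\geq3$.
  Proposition~\ref{prop:zero} gives $b_0(K)=p$, while
  Proposition~\ref{prop:lower} and Lemma~\ref{lem:upper} give
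  \[ C\leq\frac{d-3}{3}\leq b_1(K)\leq r<\frac p2. \]
  Since $d\geq8$, we have $b_1(K)\geq2$, so $K$ is neither trivial nor a
  torus knot. It has tunnel number one by Lemma~\ref{lem:tunnel}. Its
  exterior thus contains no essential torus by Theorem~\ref{thm:ms}, and
  $K$ is hyperbolic by Theorem~\ref{thm:thurston}.
\end{proof}

\end{document}
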